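\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{claim}{}[theorem]
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\it Proof. }}{\hfill$\Box$\vspace{2ex}}
\newcommand{\sm}{\setminus}
\newcommand{\MM}{\mathbb M}
\newcommand{\FF}{\mathbb F}
\newcommand{\cA}{\mathcal A}

\title{Coloring graph classes with no induced fork:\\ the quadratic order is best possible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{fork} is the five-vertex tree with a vertex of degree three. The smallest $\chi$-binding function for fork-free graphs is known to be $O(\omega^2)$ and $\Omega(\omega^2/\log\omega)$. We prove that it is $\Theta(\omega^2)$, by constructing $(K_2\cup 2K_1)$-free graphs with $\chi=\Omega(\omega^2)$. We also determine the order for each of the six classes of (fork,\,$F$)-free graphs for which Karthick, Kaufmann and Sivaraman proved $\chi\le\omega^2$. It is $\omega^2$ when $F$ is $P_6$ or the co-dart. When $F$ is the dart, the banner, the co-cricket or the bull, the smallest $\chi$-binding function is $\frac12R(3,\omega+1)+O(\omega)$, and so has order $\omega^2/\log\omega$.
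\end{abstract}

\noindent{\bf Keywords}: Fork-free graphs; $\chi$-binding function; Ramsey numbers; Hermitian matrices.

\section{Introduction}

All graphs are finite and simple. We write $\chi(G)$, $\omega(G)$ and $\alpha(G)$ for the chromatic number, the clique number and the stability number of a graph $G$. As usual, $K_n$ and $P_n$ are the complete graph and the path with $n$ vertices, $G_1\cup G_2$ is a disjoint union, and $kG$ consists of $k$ disjoint copies of $G$. A graph is \emph{$F$-free} if none of its induced subgraphs is isomorphic to $F$. A function $f$ is a \emph{$\chi$-binding function} for a class if all its members satisfy $\chi(G)\le f(\omega(G))$. The Ramsey number $R(3,t)$ is the least $n$ such that every $3K_1$-free graph on $n$ vertices has a clique of size $t$. It has order $t^2/\log t$ \cite{AKS,Kim}.

The \emph{claw} is $K_{1,3}$, and the \emph{fork} is a claw with a pendant vertex added at one leaf. Every color class of a $3K_1$-free graph has at most two vertices, so there are $3K_1$-free graphs with
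\begin{equation}\label{eq:ramsey}
\chi(G)\ge \tfrac12\bigl(R(3,\omega(G)+1)-1\bigr)
\end{equation}
for every value of $\omega(G)$. A claw-free graph has maximum degree less than $R(3,\omega(G))$. Hence the smallest $\chi$-binding function for claw-free graphs has order $\omega^2/\log\omega$. We consider the same question for the fork.

\begin{problem}\label{prob:main}
What is the order of the smallest $\chi$-binding function for fork-free graphs?
\end{problem}

Schiermeyer and Randerath \cite{SR} asked whether this function is bounded by a polynomial. The following results are the closest to ours.

\begin{itemize}\itemsep=0pt
\item Karthick, Kaufmann and Sivaraman \cite{KKS} proved $\chi\le\omega^2$ for (fork,\,$F$)-free graphs, where $F$ is $P_6$, the dart, the co-dart, the banner, the co-cricket or the bull. They noted that no linear bound holds in these classes.
\item Liu, Schroeder, Wang and Yu \cite{LSWY} proved $\chi=O(\omega^2)$ for all fork-free graphs.
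\item Liu, Sun, Wang, Wu and Zeng \cite{LSWWZ} proved the conjecture, stated in \cite{KKS}, that fork-free graphs are perfectly divisible. This gives $\chi\le\binom{\omega+1}{2}$. Independently, Wang and Xia \cite{WX} obtained $\chi\le 2\binom{\omega+1}{2}$.
\item A theorem of Nguyen and Oum \cite{NO} gives $\chi=O(R(3,\omega+1))$ for (fork,\,$F$)-free graphs when $F$ is complete multipartite with parts of size at most three. None of the six graphs above is complete multipartite.
\end{itemize}

To our knowledge, (\ref{eq:ramsey}) has remained the best lower bound in order of magnitude, leaving a gap of $\log\omega$. The same gap occurs for the subclass of $(K_2\cup2K_1)$-free graphs; see \cite{Gy,SR} for background on excluding small forests. We close these gaps by proving the following.

\begin{itemize}\itemsep=0pt
\item[(i)] There is $\delta>0$ such that, for every $t\ge1$, some $(K_2\cup2K_1)$-free graph has $\omega=t$ and $\chi\ge\delta t^2$.
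\item[(ii)] The smallest $\chi$-binding function is $\Theta(\omega^2)$ for fork-free graphs, and for (fork,\,$F$)-free graphs with $F\in\{P_6,\text{co-dart}\}$. This solves Problem~\ref{prob:main}.
\item[(iii)] If $F\in\{$dart, banner, co-cricket, bull$\}$, then every (fork,\,$F$)-free graph satisfies
\[\chi\le\tfrac12\bigl(R(3,\omega+1)-1\bigr)+5\omega.\]
\item[(iv)] The four classes in (iii) contain all $3K_1$-free graphs. So by (\ref{eq:ramsey}) the bound in (iii) is within $5\omega$ of the smallest $\chi$-binding function, which is therefore $\Theta(\omega^2/\log\omega)$.
\end{itemize}

\section{Preliminaries}

Our notation is that of \cite{KKS}. Thus $N(v)$ and $N[v]$ are the open and closed neighborhoods of $v$, and $M(v)=V(G)\sm N[v]$. For a set $X$, the vertices outside $X$ that have a neighbor in $X$ form $N(X)$, and those that have none form $M(X)$. Two disjoint sets are \emph{complete} if all edges between them are present, and \emph{anticomplete} if none is. A vertex outside $X$ is \emph{mixed} on $X$ if it has both a neighbor and a nonneighbor in $X$. A set $X$ with $1<|X|<|V(G)|$ is \emph{homogeneous} if no vertex is mixed on it, and a graph without such a set is \emph{prime}. A graph is \emph{anticonnected} if its complement is connected, and its \emph{anticomponents} are the vertex sets of the components of its complement. A \emph{triad} consists of three pairwise nonadjacent vertices. We obtain $G^*$ from $G$ by keeping one vertex from each class of vertices with the same closed neighborhood.

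The \emph{diamond} is $K_4$ minus an edge, and its complement is $K_2\cup2K_1$. The \emph{paw} is the complement of $P_3\cup K_1$. The other small graphs we need are:
\begin{itemize}\itemsep=0pt
\item the \emph{dart}, which is $P_3\cup K_1$ together with a vertex complete to it;
\item the \emph{co-dart}, which is paw $\cup\,K_1$, and the \emph{co-cricket}, which is diamond $\cup\,K_1$;
\item the \emph{banner}, which is a four-cycle with a pendant vertex;
\item the \emph{bull}, which is a triangle with a pendant vertex at each of two of its vertices.
\end{itemize}

The upper bounds rely on five known results.

\begin{theorem}[\cite{CS}]\label{thm:claw}
A connected claw-free graph $G$ with a triad has $\chi(G)\le2\omega(G)$.
\end{theorem}

\begin{theorem}[\cite{Ol}]\label{thm:paw}
A connected paw-free graph is triangle-free or complete multipartite.
\end{theorem}

\begin{theorem}[\cite{BLM}; see also \cite{KKS}]\label{thm:K23}
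A prime banner-free graph is $K_{2,3}$-free.
\end{theorem}

\begin{theorem}[\cite{Ra}; see also \cite{KKS}]\label{thm:rand}
A (fork,\,$K_5-e$)-free graph $G$ has $\chi(G)\le\omega(G)+1$. In particular, this holds for (fork, diamond)-free graphs.
\end{theorem}

\begin{theorem}[\cite{DS}; see also \cite{BHL}]\label{thm:ds}
A prime (fork, bull)-free graph with an induced $K_2\cup2K_1$ is bipartite or an odd cycle.
\end{theorem}

Put $g(t)=\frac12(R(3,t+1)-1)+5t$ for $t\ge0$. The join of two $3K_1$-free graphs is $3K_1$-free, so $g(t)+g(t')\le g(t+t')$. Call $G$ \emph{$g$-critical} if $\chi(G)>g(\omega(G))$ and no proper induced subgraph of $G$ has this property. The next lemma is common to all four upper bounds. Critical graphs and homogeneous sets were used in a similar way, for other classes, by Brause, Gei{\ss}er and Schiermeyer \cite{BGS}.

\begin{lemma}\label{lem:crit}
Let $G$ be a $g$-critical fork-free graph.
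\begin{itemize}\itemsep=0pt
\item[(a)] $G$ is connected and has no clique cutset.
\item[(b)] There are no $Z\subseteq V(G)$ and $j\ge1$ with $\chi(G[Z])\le g(j)$ and $\omega(G-Z)\le\omega(G)-j$.
\item[(c)] Every homogeneous set of $G$ is a clique.
\item[(d)] $G$ has an induced claw, $G$ is anticonnected, and $G^*$ is prime.
\end{itemize}
\end{lemma}

\begin{proof}
Since $g$ is increasing, every proper induced subgraph of $G$ has smaller chromatic number, which gives (a). A set as in (b) would give $\chi(G)\le g(j)+g(\omega(G)-j)\le g(\omega(G))$.

Suppose (c) fails. Among the homogeneous sets that are not cliques, choose $X$ with $h=\chi(G[X])$ maximum. Put $j=\omega(G[X])$, so that $j\le h\le g(j)$. Let $X_1,\ldots,X_p$ be the vertex sets of the components of $G[M(X)]$. A vertex of $N(X)$ mixed on an edge of $G[X_i]$ would form a fork with that edge and two nonadjacent vertices of $X$. So no vertex is mixed on $X_i$. If $\chi(G[X_i])\le h$, put $Y_i=X_i$. Otherwise $X_i$ is a clique by the choice of $X$, and we let $Y_i$ consist of $h$ of its vertices. The set $Z=X\cup Y_1\cup\cdots\cup Y_p$ has $\chi(G[Z])=h$. A clique of $G-Z$ either lies in $N(X)$ and is complete to $X$, or meets some $X_i\sm Y_i$ and is complete to the $h$-clique $Y_i$. Hence $\omega(G-Z)\le\omega(G)-j$, contrary to (b).

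If $G$ had no triad, a maximal matching of $\overline G$ would give $\chi(G)\le(|V(G)|+\omega(G))/2\le g(\omega(G))$. So $G$ has a triad, and then a claw by Theorem~\ref{thm:claw}. By (c), the anticomponent containing a triad is all of $V(G)$. Finally, the classes represented by a homogeneous set of $G^*$ would together form a homogeneous set of $G$. By (c) it is a clique, so its vertices have the same closed neighborhood, a contradiction.
\end{proof}

For the lower bound we use the Chernoff bounds: a sum of independent indicator variables with mean $\mu$ is at most $\mu/2$ with probability at most $e^{-\mu/8}$, and at least $2\mu$ with probability at most $e^{-\mu/3}$. We also need a standard variant.

\begin{lemma}\label{lem:tail}
Let $Y_1,\ldots,Y_m$ take values in $[0,b]$, with $Y_i$ determined by the first $i$ rounds of a random experiment. Let $\mu_i$ be the expectation of $Y_i$ given the first $i-1$ rounds. If $\sum\mu_i\le t/4$ always holds, then $\Pr(\sum Y_i\ge t)\le e^{-t/(2b)}$.
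\end{lemma}

\begin{proof}
Since $e^x\le1+2x$ on $[0,1]$, the variable $\exp(\sum(Y_i-2\mu_i)/b)$ has expectation at most $1$. Apply Markov's inequality.
\end{proof}

\section{Classes of fork-free graphs}

\subsection{The class of $(K_2\cup2K_1)$-free graphs}

Here we prove (i) and (ii). Passing to complements, we need a diamond-free graph whose vertices cannot be covered by fewer than $\delta\alpha^2$ cliques. Ours consists mainly of randomly placed cliques of size at most $k$, where $k$ is a small power of $\alpha$. It has about $k\alpha^2/\log\alpha$ vertices, and every clique cover wastes a factor of order $\log k$.

To keep $\alpha$ small we overlay two structures, each built on its own partition into blocks. This idea, and the rule for destroying triangles that use both structures, come from the work of Hefty, Horn, King and Pfender \cite{HHKP} on $R(3,t)$; see also Alon and R\"odl \cite{AR}. Their blow-ups would create diamonds here. Instead we join blocks by edge-disjoint cliques along lines, in the manner of Ruzsa and Szemer\'edi \cite{RS}, and take the lines from the classical Hermitian forms graph \cite{BCN}. The reason for this choice is that a Hermitian matrix of rank two is a sum of two matrices of rank one in many ways. So although our graph has many paths of length two, few pairs of vertices are joined by one.

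Let $q$ be a large prime. Asymptotic notation refers to $q\to\infty$, and $\log$ is the natural logarithm. For a matrix $A$ over $\FF_{q^2}$, let $A^*$ be its transpose with each entry $\xi$ replaced by $\bar\xi=\xi^q$. Let $\MM$ be the set of $5\times5$ matrices with $A^*=A$. It is an $\FF_q$-space of dimension $25$. For a subspace $U$ of $\FF_{q^2}^5$, let $\MM(U)$ consist of the members of $\MM$ with column space contained in $U$. These are the matrices $XCX^*$, where the columns of $X$ are a fixed basis of $U$ and $C^*=C$. So $\MM(U)$ has dimension $(\dim U)^2$ over $\FF_q$.

The \emph{level} of $A\in\MM$ is its $(1,1)$ entry, an element of $\FF_q$. A \emph{line} is a set $\{A+\xi xx^*:\xi\in\FF_q\}$ with $A\in\MM$ and $x\ne0$. Two distinct matrices lie on a common line exactly when their difference has rank one, and this line is unique. A line is \emph{flat} if $x_1=0$, and then it lies within one level. Otherwise it is \emph{steep}, and it meets each level once. Each matrix lies on $(q^{10}-1)/(q^2-1)\le2q^8$ lines, of which $q^8$ are steep. Two matrices are \emph{near} if their difference has rank at most two. A \emph{cluster} is a subset of $\MM$ that can be covered by $2q^8$ lines.

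\begin{lemma}\label{lem:herm}
(a) Three pairwise collinear matrices lie on one line.
(b) Each level contains $O(q^{15})$ matrices of rank at most two.
\end{lemma}

\begin{proof}
If $x,y$ are independent and $\xi\eta\ne0$, then $\xi xx^*+\eta yy^*$ has rank two. This gives (a). There are $O(q^{12})$ subspaces $U$ of dimension two, and $O(q^8)$ of them lie in the hyperplane $x_1=0$. Each $\MM(U)$ has $q^4$ members, and has $q^3$ in each level if $U$ is not in that hyperplane. This gives (b).
\end{proof}

\begin{lemma}\label{lem:cluster}
Let $(A_u)_{u\in J}$ be a finite family in $\MM$ such that each cluster contains $A_u$ for fewer than $|J|/10$ indices $u$. Then $A_u$ is near $A_w$ for at most $0.99|J|^2$ ordered pairs $(u,w)$.
\end{lemma}

\begin{proof}
The following sets and their translates are clusters:
\begin{itemize}\itemsep=0pt
\item the set $S$ of matrices of rank at most one;
\item $\MM(U)$, for $1\le\dim U\le3$;
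\item $S_x=\{xy^*+yx^*:y\in\FF_{q^2}^5\}$, for $x\ne0$.
\end{itemize}
Indeed, $S$ is the union of the lines through $0$, and the others are $\FF_q$-spaces of dimension at most $9$ that contain a line through $0$.

Suppose the conclusion fails. Call $u$ \emph{typical} if $A_u$ is near $A_w$ for at least $0.9|J|$ indices $w$. More than $0.9|J|$ indices are typical. After a translation, some typical index has matrix $0$. Since $S$ is a cluster, some typical index has a matrix $A$ of rank two; let $U$ be its column space. Since $\MM(U)$ is also a cluster, some typical index has a matrix $A'$ of rank two that is near $A$ and has column space $U'\ne U$. (The five requirements on this index exclude at most $|J|/10$ indices each.) At least $0.7|J|$ indices have a matrix near all of $0,A,A'$. We reach a contradiction by covering all such matrices $X$ with three clusters.

If the column spaces of two matrices of rank two meet trivially, their difference has rank four. So $U\cap U'=\langle x\rangle$ for some $x\ne0$, and $\dim(U+U')=3$. Two of our clusters are $S$ and $\MM(U+U')$. If $X$ is in neither, its column space meets $U+U'$ in dimension one and meets both $U$ and $U'$ nontrivially. Hence it contains $x$.

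Write $A=\xi xx^*+\zeta xy^*+\bar\zeta yx^*+\eta yy^*$. If $\eta\ne0$, replace $y$ by $y+(\zeta/\eta)x$, and otherwise replace it by $\bar\zeta y+(\xi/2)x$. After renaming $\xi$, this gives
\[A=\xi xx^*+\eta yy^*\ \ (\eta\ne0)\qquad\text{or}\qquad A=xy^*+yx^*.\]
In the same way, $X=\xi'xx^*+\eta'zz^*$ with $\eta'\ne0$, or $X=xz^*+zx^*$. The vectors $x,y,z$ are independent, and the $3\times3$ coefficient matrix of $A-X$ in this basis is singular. If $A$ and $X$ have different forms, its determinant is $-\eta$ or $\eta'$, which is impossible. If both have the first form, then $\xi'=\xi$ and $X\in\xi xx^*+S$. If both have the second form, then $X\in S_x$. So one further cluster, depending only on $A$ and $x$, suffices.
\end{proof}

\begin{theorem}\label{thm:main}
Let $q$ be a sufficiently large prime and $D=q^{308}$. There is a diamond-free graph $H$ with $\alpha(H)<4\cdot10^7D$ and $\chi(\overline H)>D^2/30$.
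\end{theorem}

\begin{proof}
Put
\[k=\lfloor q^{1/5}\rfloor,\quad r=q^{24},\quad d=q^{300},\quad a=10^7D,\quad s=k\left\lfloor\frac{D^2}{r\log q}\right\rfloor,\quad n=rs,\quad m=\frac{ds}{k},\]
and $\varepsilon=k(\log q)/q$. Then $D=dq^8$ and $q^{592}\le s\le n\le q^{617}$. Moreover,
\begin{equation}\label{eq:par}
n=(1-o(1))\frac{kD^2}{\log q},\qquad d^2k^2q^{15}=O(\varepsilon n),\qquad k^3\varepsilon=o(1).
\end{equation}
``With high probability'' means with probability $1-o(1)$.

\begin{claim}\label{c:blocks}
There is a set $V$ with two partitions into $s$ blocks, said to have colors $1$ and $2$, such that every block has between $r/4$ and $r$ elements, two distinct blocks share at most one element, and every set of $4a$ elements meets at least $a$ blocks of some color.
\end{claim}
Take a random bipartite graph with two sides of size $s$ and edge probability $r/(2s)$. With high probability all degrees lie between $r/4$ and $r$. The expected number of sets of $t$ vertices spanning at least $2t$ edges, summed over $1\le t\le2a$, is at most
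\[\sum_{t=1}^{2a}\binom{2s}{t}\binom{t^2}{2t}\Bigl(\frac r{2s}\Bigr)^{2t}\le\sum_{t=1}^{2a}\Bigl(\frac{e^3tr^2}{8s}\Bigr)^t=o(1).\]
Fix an outcome with these degrees and no such set. Let $V$ be its edge set, and let the blocks be the stars of its vertices, colored by side. Any $4a$ edges cover more than $2a$ vertices. This proves \ref{c:blocks}.

\medskip
\noindent\emph{The construction.} For each block $B$, fix an injection $\lambda_B$ from $B$ into level $0$ of $\MM$. By \cite{Kim} there is a triangle-free graph on $q$ vertices with stability number $O(\sqrt{q\log q})\le q/k$. Place a copy of it on each flat line in level $0$. By Lemma~\ref{lem:herm}(a), the union of the copies is triangle-free. Pull this union back to each block $B$ through $\lambda_B$, and let $H_0$ be the resulting graph on $V$. A triangle of $H_0$ would have two edges from blocks of the same color, and so would lie in one block. Thus $H_0$ is triangle-free.

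For each color $c$ we perform \emph{steps} $(c,1),\ldots,(c,m)$. A step has $k$ \emph{slots}. Each slot \emph{holds} a uniformly random block of color $c$ and a uniformly random matrix of $\MM$. In addition, each vertex of $V$ is \emph{active} in the step with probability $1/2$. All these choices are independent. If a slot holds $B$ and $T$, then a vertex $v\in B$ has \emph{position} $\lambda_B(v)+T$ in that slot.

Two blocks of color $c$ are \emph{linked} at step $(c,i)$ if they are equal, or they meet a common block, or they are both held by one earlier step of color $c$. The step is \emph{proper} if no two of its slots hold linked blocks or matrices of the same level. In a proper step, the vertices of its blocks have distinct positions, and two of these positions have the same level exactly when the vertices come from the same slot. For each proper step and each steep line $L$, the active vertices with position on $L$ form a \emph{candidate}. A candidate has at most one vertex from each slot.

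Let $P(c,i)$ be the graph on $V$ with two kinds of edges. A \emph{block edge} joins two vertices of a block of either color. A \emph{candidate edge} joins two vertices of a candidate from one of the steps $(c,1),\ldots,(c,i)$. A pair of distinct vertices is \emph{closed before} $(c,i)$ if it has distance at most two in $P(c,i-1)$ or in $P(3-c,m)$. It is \emph{closed} if it has distance at most two in $P(1,m)$ or in $P(2,m)$. A candidate is \emph{accepted} if it contains no pair closed before its step. We obtain $H$ from $H_0$ by making every accepted candidate a clique.

\begin{claim}\label{c:diamond}
$H$ is diamond-free, and every clique of size at least three lies in an accepted candidate.
\end{claim}
Two accepted candidates share at most one vertex. Within a step this holds because two lines meet at most once, and otherwise it follows from the acceptance rule. So it suffices to show that every triangle lies in an accepted candidate.

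Give each edge outside $H_0$ the color of its step. If a triangle has edges of both colors, some color $c$ occurs on exactly one edge. The other two edges belong to $P(3-c,m)$, contrary to the acceptance rule. So exactly one color $c$ occurs. Let $(c,i)$ be the last step that supplies an edge of the triangle. It cannot supply just one, since the other two would belong to $P(c,i-1)$.

Suppose it supplies exactly two edges, $uv$ and $vw$. Then $uw$ is an edge of $P(c,i-1)$. As the step is proper, $u$ and $w$ lie in the same block of color $c$. Hence $uw\in E(H_0)$, and the positions of $u,w$ lie on a flat line. By Lemma~\ref{lem:herm}(a) this line contains the position of $v$, whereas the line of $uv$ is steep. So the step supplies all three edges, and Lemma~\ref{lem:herm}(a) puts them in one candidate. This proves \ref{c:diamond}.

\begin{claim}\label{c:cover}
With high probability, $\chi(\overline H)>D^2/30$.
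\end{claim}
Put $t=\lfloor n(\log_2k)/(8k)\rfloor$. By (\ref{eq:par}), $t=(1+o(1))D^2/(40\log2)>D^2/30$. Fix the contents of all slots, so that only activity remains random. The candidates are indexed by at most $2mq^{32}$ pairs consisting of a step and a line.

Fix a family of at most $t$ such indices, and let $\mu(v)$ be the number of its candidates that would contain $v$ if $v$ were always active. Since $\sum\mu(v)\le kt$ and $|V|\ge n/4$, the average of $\mu$ is at most $\frac12\log_2k$. Each vertex $v$ is left uncovered with probability at least $2^{-\mu(v)}$, independently of the other vertices. By convexity, the expected number of uncovered vertices is at least $n/(4\sqrt k)$. So at least $n/(8\sqrt k)>2t$ vertices are uncovered, except with probability $\exp(-n/(32\sqrt k))$.

There are $\exp(O(n(\log q)^2/k))$ families. Thus with high probability each leaves more than $2t$ vertices uncovered. By \ref{c:diamond}, a clique contained in no candidate has at most two vertices. So $t$ cliques cannot cover $V$. This proves \ref{c:cover}.

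\medskip
It remains to bound $\alpha(H)$. The \emph{history} of step $(c,i)$ consists of all choices in the steps of color $3-c$ and in the earlier steps of color $c$. It determines which pairs are closed before $(c,i)$ and which earlier candidates of color $c$ are accepted. A history is \emph{tame} if no block is held by more than $4d$ of its slots. The expected total number of slots holding a given block is $mk/s=d$, so Lemma~\ref{lem:tail} gives the following.

\begin{claim}\label{c:tame}
With high probability, no block is held by more than $4d$ slots, and so all histories are tame.
\end{claim}

For a block $B$, let $W(B)$ consist of the vertices $u\notin B$ for which some proper step holds both $B$ and a block containing $u$, with $u$ active in that step. By properness this step is unique. Let $\varphi_B(u)$ be the position of $u$ in this step minus the matrix held with $B$. Suppose that $uv$ and $vw$ are candidate edges of color $c$, and that $B$ is the block of color $c$ containing $v$. Then $\varphi_B(u)-\lambda_B(v)$ and $\varphi_B(w)-\lambda_B(v)$ have rank one, so
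\begin{equation}\label{eq:near}
u,w\in W(B),\quad\text{and}\quad\varphi_B(u)\text{ is near }\varphi_B(w).
\end{equation}
We call $B$ the \emph{middle block} of this path.

Given a steep line $L$, say that two slots of a step \emph{conflict} if they hold linked blocks, or they hold matrices of the same level, or they give positions on $L$ to two vertices that form a pair closed before the step. If no two slots conflict, the step is proper and its candidate on $L$ is accepted.

\begin{claim}\label{c:conflict}
Condition on a tame history of a step and on the contents of one or two of its slots, and fix a steep line $L$. The probability that some conflict involves one of the remaining slots is $o(1/k)$.
\end{claim}
Fix a vertex $u$, and count the vertices $w$ for which $\{u,w\}$ is closed before the step. Paths with at most one candidate edge give $O(dkr^3)$ of them. For paths with two candidate edges, there are $O(dk)$ choices of the middle block $B$, and then $O(dk)$ choices of the slot containing $w$. Now $\varphi_B(w)-\varphi_B(u)$ has a prescribed level and determines $w$. By (\ref{eq:near}) and Lemma~\ref{lem:herm}(b), it has $O(q^{15})$ possible values. The total is $O(d^2k^2q^{15})=O(\varepsilon n)$.

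A random slot gives a specified vertex a position on $L$ with probability $s^{-1}q^{-24}=1/n$, and no slot does so for two vertices. Each block is linked to at most $1+r^2+4dk\le s/q$ blocks. So a random slot conflicts with a given other slot with probability $O(\varepsilon+1/q)=O(\varepsilon)$. There are fewer than $k^2$ pairs of slots, and $k^2\varepsilon=o(1/k)$. This proves \ref{c:conflict}.

\begin{claim}\label{c:cluster}
With high probability, for every block $B$ and cluster $C$, each stable set of $H$ has fewer than $16D$ vertices $u\in W(B)$ with $\varphi_B(u)\in C$.
\end{claim}
Fix $B$, of color $c$, and a union $C$ of $2q^8$ lines. Reveal the steps of color $3-c$, and then those of color $c$ in order. Let $Z_i$ be the set of vertices $u$ that step $(c,i)$ puts into $W(B)$ with $\varphi_B(u)\in C$. Let $Y_i$ be the stability number of $Z_i$ in the graph formed by $H_0$ and the accepted candidates of this step. If the history is not tame, put $Y_i=0$ instead. Then $Y_i\le kr$, and by \ref{c:tame} it suffices to bound $\sum Y_i$.

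Condition on a tame history and on a particular slot holding $B$ and $T$. For each line $L$ of $C$, we bound the expected stability number of the part of $Z_i$ that $\varphi_B$ maps into $L$.

If $L$ is steep, this part has at most $k$ vertices. By \ref{c:conflict}, applied to $L+T$, it is a clique with probability $1-o(1/k)$. So the expectation is at most $2$.

If $L$ is flat, this part is empty unless the step is proper and another slot holds a matrix in the level of $L+T$. That has probability at most $k/q$. In that case the part lies in the block $B'$ of this slot, and $\lambda_{B'}$ maps it into a flat line. Its stability number in $H_0$ is then at most $q/k$. So the expectation is at most $1$.

Thus the conditional expectations of the $Y_i$ sum to at most $m(k/s)\cdot4q^8=4D$. By Lemma~\ref{lem:tail}, $\Pr(\sum Y_i\ge16D)\le\exp(-8D/(kr))$. There are only $\exp(O(q^8\log q))$ choices of $B$ and $C$. This proves \ref{c:cluster}.

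\begin{claim}\label{c:codeg}
With high probability, $|W(B)\cap W(B')|\le q^{60}$ for all distinct blocks $B,B'$.
\end{claim}
Fix $B$ and $B'$, whose colors may differ. Reveal which steps hold $B$, and reveal those steps. By \ref{c:tame} we need only consider outcomes with at most $4d$ such steps. The union $U$ of their blocks contains $W(B)$ and has at most $4dkr$ vertices. The slots of the other steps remain independent, each with a block uniform among at least $s-1$ blocks. The expected number of these other steps that hold $B'$ in one slot and a block meeting $U$ in another is at most
\[\frac{mk^2\cdot4dkr}{(s-1)^2}=O\Bigl(\frac{d^2k^2r^2}{n}\Bigr)=O(\varepsilon q^{33}).\]
By Lemma~\ref{lem:tail} there are at most $q^{33}$ of them, except with probability $\exp(-q^{33}/2)$. At most one proper step holds both $B$ and $B'$. Hence $|W(B)\cap W(B')|\le(q^{33}+1)kr\le q^{60}$. A union bound over $B,B'$ proves \ref{c:codeg}.

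\medskip
From now on, pairs are ordered. For a set $I$ of $a$ vertices, put $I_B=I\cap W(B)$. Call $B$ \emph{heavy} if $|I_B|>aq^{-100}$, and \emph{light} otherwise.

\begin{claim}\label{c:light}
With high probability the following holds for every set $I$ of $a$ vertices. All but $O(a^2/\sqrt q)$ of the closed pairs $(u,w)$ in $I$ satisfy (\ref{eq:near}) for some heavy block $B$.
\end{claim}
Fix $I$ and a color $c$, and consider the pairs in $I$ joined by a path of length at most two in $P(c,m)$. There are at most $2n^a=\exp(O(a\log q))$ choices of $I$ and $c$, so the two exceptional probabilities below allow a union bound.

Let $I^+$ be the union of the blocks that meet $I$, and let $\cA$ be the set of blocks of color $c$ that meet $I^+$. Then $|\cA|\le2ar$. Call a step \emph{double} if at least two of its slots hold blocks of $\cA$. The expected number of double steps is at most $mk^2(2ar/s)^2=O(aq^{64}\log q)$. So there are at most $aq^{65}$ of them, except with probability $\exp(-aq^{65}/2)$. Apart from paths with a heavy middle block, there are four kinds of path.

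\smallskip
\noindent$\bullet$ \emph{Paths with no candidate edge.} These give $O(ar^2)$ pairs, including all pairs within a block.

\smallskip
\noindent$\bullet$ \emph{Paths whose candidate edges come from one step, and whose ends share no block.} This step is double. Indeed, a single candidate edge has both ends in $I^+$, and if there are two candidate edges then $u$ and $w$ lie in different blocks of the step. Each of $u,w$ shares a block with one of the at most $kr$ vertices in the blocks of the step. So these paths give at most $aq^{65}(2kr^2)^2\le aq^{165}$ pairs.

\smallskip
\noindent$\bullet$ \emph{Paths with a light middle block in $\cA$.} Each pair $(B,u)$ with $B\in\cA$ and $u\in I_B$ arises from a double step. Hence $\sum_{B\in\cA}|I_B|\le aq^{65}k^2r\le aq^{90}$. These paths therefore give at most $aq^{90}\cdot aq^{-100}=a^2q^{-10}$ pairs.

\smallskip
\noindent$\bullet$ \emph{Paths with candidate edges from two steps and a light middle block outside $\cA$.} Reveal which slots hold blocks of $\cA$, and reveal their contents. Call the other slots of color $c$ \emph{free}. For a free slot $\sigma$, let $X_\sigma$ be the set of pairs $(u,A)$ such that $u\in I$ has position $A$ in a revealed slot of the same step. By \ref{c:tame} we need only consider outcomes with $\sum_\sigma|X_\sigma|\le4dak$.

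Now reveal the free slots one at a time, and write $T_\sigma$ for the matrix held by $\sigma$. Let $Y_\sigma$ count the pairs $(u,w)$ for which there are an earlier free slot $\tau$ holding the same block as $\sigma$, and elements $(u,A)\in X_\sigma$ and $(w,A')\in X_\tau$, with $A-T_\sigma$ near $A'-T_\tau$. Given the earlier slots and a choice of $\tau$, $(u,A)$ and $(w,A')$, the blocks agree with probability at most $2/s$. Independently, the matrices are near with probability $O(q^{-9})$, by Lemma~\ref{lem:herm}(b). So the conditional expectations of the $Y_\sigma$ sum to at most
\[(4dak)^2\cdot O(q^{-9}/s)=O(a^2d^2k^2q^{15}/n)=O(\varepsilon a^2)=o(a^2/\sqrt q).\]
Put $b=kr\cdot aq^{-100}$. By Lemma~\ref{lem:tail}, $\sum_\sigma\min(Y_\sigma,b)\le a^2/\sqrt q$, except with probability $\exp(-aq^{74})$.

A path of the present kind uses two free slots that hold its middle block $B$. Charge the unordered pair of its ends to the later slot $\sigma$. At most $Y_\sigma$ pairs are charged to $\sigma$. Also at most $b$ are, since one end lies in a block of the step of $\sigma$, the other lies in $I_B$, and $B$ is light. So these paths give at most $2a^2/\sqrt q$ ordered pairs.

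\smallskip
Since $a\ge q^{308}$, each of the four counts is $O(a^2/\sqrt q)$. This proves \ref{c:light}.

\begin{claim}\label{c:open}
With high probability, every stable set of $H$ of size $a$ contains at least $a^2/200$ pairs of distinct vertices that are not closed.
\end{claim}
Assume the conclusions of \ref{c:cluster}, \ref{c:codeg} and \ref{c:light}, and let $I$ be such a set. For any $h$ distinct blocks, \ref{c:codeg} and inclusion--exclusion give $\sum|I_B|\le a+h^2q^{60}$. Taking $h=2q^{100}$ shows that fewer than $2q^{100}$ blocks are heavy. Hence the sum of $|I_B|$ over the heavy blocks of both colors is at most $a+4q^{260}=(1+o(1))a$.

If $|I_B|\ge160D$, then by \ref{c:cluster} we may apply Lemma~\ref{lem:cluster} to $(\varphi_B(u))_{u\in I_B}$. So at most $0.99|I_B|^2$ pairs in $I$ satisfy (\ref{eq:near}) for $B$. If $|I_B|<160D$, at most $160D|I_B|$ pairs do. By \ref{c:light}, the number of closed pairs in $I$ is at most $(0.99+160\cdot10^{-7}+o(1))a^2$. This proves \ref{c:open}.

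\begin{claim}\label{c:alpha}
With high probability, $\alpha(H)<4a$.
\end{claim}
By \ref{c:blocks}, a stable set of size $4a$ contains a set $I$ of size $a$ that meets each block of some color $c$ at most once. Fix such a set $I\subseteq V$ and color $c$. Reveal the steps of color $3-c$, and then those of color $c$ in order. Call a step of color $c$ \emph{ready} if its history is tame and at least $a^2/200$ pairs of distinct vertices of $I$ are not closed before it. This depends only on the history.

Condition on the history of a ready step. Each block is linked to at most $1+r^2+4dk=o(a)$ blocks. So at least $a^2/300$ of these pairs $(u,w)$ lie in unlinked blocks of color $c$. For each such pair and each two slots $j<j'$, consider the event that:
\begin{itemize}\itemsep=0pt
\item slots $j$ and $j'$ hold the blocks of $u$ and $w$ respectively;
\item the positions of $u$ and $w$ are distinct and lie on a steep line $L$;
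\item $u$ and $w$ are active;
\item no other slot holds a block meeting $I$ or takes part in a conflict with respect to $L$.
\end{itemize}
The first three conditions hold together with probability $s^{-2}\cdot(q-1)q^{8-25}\cdot\frac14$. Given them, the fourth holds with probability at least $1/2$, by \ref{c:conflict} and because $ka/s=o(1)$. These events are pairwise disjoint. In each of them no two slots conflict, so an accepted candidate contains $u$ and $w$. Thus a ready step puts an edge of $H$ inside $I$ with probability at least
\[\binom k2\frac{a^2}{300}\cdot\frac{q-1}{8s^2q^{17}}\ \ge\ \frac{k^2a^2}{5000s^2q^{16}}=:p.\]
The probability that all $m$ steps are ready and none puts an edge inside $I$ is therefore at most $e^{-mp}$, where
\[mp=\frac{kDa^2}{5000n}\ge\frac{a^2\log q}{5000D}=2000\,a\log q.\]
There are at most $2q^{617a}$ choices of $I$ and $c$, so with high probability this happens for none of them. But under the conclusions of \ref{c:tame} and \ref{c:open}, it happens whenever $I$ is stable. This proves \ref{c:alpha}.

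\medskip
The theorem follows from \ref{c:diamond}, \ref{c:cover} and \ref{c:alpha}.
\end{proof}

\begin{cor}\label{cor:lower}
There is $\delta>0$ such that, for every integer $t\ge1$, some $(K_2\cup2K_1)$-free graph $G$ has $\omega(G)=t$ and $\chi(G)\ge\delta t^2$.
\end{cor}

\begin{proof}
For large $t$, Bertrand's postulate gives a large prime $q$ with $2^{-308}t\le4\cdot10^7q^{308}\le t$. Take $\overline H$ from Theorem~\ref{thm:main}, and add universal vertices until the clique number is $t$. For the finitely many other values of $t$, take $K_t$ and decrease $\delta$.
\end{proof}

\begin{cor}\label{cor:theta}
The smallest $\chi$-binding function is $\Theta(\omega^2)$ for each of the classes of fork-free, (fork,\,$P_6$)-free, (fork, co-dart)-free and $(K_2\cup2K_1)$-free graphs.
\end{cor}

\begin{proof}
The fork, $P_6$ and the co-dart each contain an induced $K_2\cup2K_1$. So all four classes contain the graphs of Corollary~\ref{cor:lower}. Their members are fork-free, and so satisfy $\chi=O(\omega^2)$ by \cite{LSWY}.
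\end{proof}

\subsection{The class of (fork, dart)-free graphs}

We turn to (iii). In each of its four cases it suffices to show that the class has no $g$-critical member. For the dart we start, as \cite{KKS} does, from the center of a claw.

\begin{theorem}\label{thm:dart}
If $G$ is (fork, dart)-free, then $\chi(G)\le g(\omega(G))$.
\end{theorem}

\begin{proof}
Suppose $G$ is $g$-critical. By Lemma~\ref{lem:crit}(d), there are a vertex $v$ and an anticomponent $A$ of $G[N(v)]$ that contains a triad. Since $G$ is dart-free, the complement of $G[A]$ is paw-free. By Theorem~\ref{thm:paw}, $A$ is the union of pairwise anticomplete nonempty cliques $A_1,\ldots,A_t$ with $t\ge3$.

\begin{claim}\label{c:dart}
If $y\in M(v)$ has a neighbor in $A$, then $y$ is complete to all but at most one $A_i$.
\end{claim}
No triad in $A$ contains exactly one neighbor of $y$, as this gives a fork with $v$. So if $y$ has nonneighbors in two of the cliques, it is anticomplete to all the others. Repeating this with one of those others shows that $y$ is anticomplete to $A$. This proves \ref{c:dart}.

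\medskip
The set $C=N[v]\sm A$ is complete to $A$. By Lemma~\ref{lem:crit}(c), some vertex $y$ is mixed on $A$, and then $y\in M(v)$. By \ref{c:dart} there is a triad $\{a_1,a_2,a_3\}$ in $A$ with $y$ adjacent to $a_2,a_3$ and not to $a_1$. A neighbor of $y$ in $C$ would form a dart with $y,a_1,a_2,a_3$. So $y$ is anticomplete to $C$. Since $a_2$ is complete to $C\cup\{y\}$, the graph $G[C]$ is $P_3$-free. For $i=1,2$, put $Y_i=M(v)\cap N(a_i)$. Since $a_i$ is complete to $Y_i\cup\{v\}$, the graph $G[Y_i]$ is also $P_3$-free.

Let $X=M(v)\sm(Y_1\cup Y_2)$. By \ref{c:dart}, $X$ is anticomplete to $A$, and every vertex outside $A\cup X$ has two nonadjacent neighbors in $A$. Such a vertex cannot be mixed on an edge of $G[X]$, as this gives a fork. By Lemma~\ref{lem:crit}(c), the components of $G[X]$ are complete. Thus $C$, $Y_1$, $Y_2$ and $A\cup X$ each induce a disjoint union of cliques. Hence $\chi(G)\le4\omega(G)$, a contradiction.
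\end{proof}

\subsection{The class of (fork, banner)-free graphs}

For the banner we find a clique cutset. The claim in the proof is an observation from \cite{KKS}.

\begin{theorem}\label{thm:banner}
If $G$ is (fork, banner)-free, then $\chi(G)\le g(\omega(G))$.
\end{theorem}

\begin{proof}
Suppose $G$ is $g$-critical. By Lemma~\ref{lem:crit}(d) and Theorem~\ref{thm:K23}, $G^*$ is $K_{2,3}$-free. No two vertices of $K_{2,3}$ have the same closed neighborhood, so $G$ is $K_{2,3}$-free too.

\begin{claim}\label{c:banner}
If $x$ is a leaf of an induced claw with center $u$, then $N[x]\subseteq N[u]$.
\end{claim}
A vertex of $M(u)$ adjacent to exactly one, two or three leaves gives a fork, a banner or a $K_{2,3}$ respectively. This proves \ref{c:banner}.

\medskip
By Lemma~\ref{lem:crit}(d), $G$ has a claw, with center $v$ and leaf set $T$ say, and $M(v)\ne\emptyset$. Let $X$ be the vertex set of a component of $G[M(v)]$. By \ref{c:banner}, $X$ is anticomplete to $T$. Let $u\in N(X)$ be adjacent to $x\in X$. Then $u\in N(v)\sm T$. Moreover, $u$ has at least two neighbors in $T$, since two nonneighbors would form a fork with $v,u,x$. So $x$ is a leaf of a claw with center $u$, and $N[x]\subseteq N[u]$.

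As $G[X]$ is connected, it follows that $u$ is complete to $X$, and then to $N(X)\sm\{u\}$. Thus $N(X)$ is a clique separating $X$ from $v$, contrary to Lemma~\ref{lem:crit}(a).
\end{proof}

\subsection{The class of (fork, co-cricket)-free graphs}

For the co-cricket we lower the clique number at a cost of at most five colors per unit.

\begin{theorem}\label{thm:cricket}
If $G$ is (fork, co-cricket)-free, then $\chi(G)\le g(\omega(G))$.
\end{theorem}

\begin{proof}
Suppose $G$ is $g$-critical. Choose nonadjacent vertices $u,v$ and a clique $K$ anticomplete to $\{u,v\}$, with $j=|K|$ maximum. Since $G$ has a triad, $j\ge1$.

\begin{claim}\label{c:cr1}
For every $x\in K$, $\chi(G[M(x)])\le j+2$.
\end{claim}
The graph $G[M(x)]$ is diamond-free and not complete. Let $Q$ be a maximum clique in it, and let $y\in M(x)\sm Q$. Then $y$ has at most one neighbor in $Q$. The clique $Q\sm N(y)$ is anticomplete to $\{x,y\}$, so $|Q|\le j+1$. Now Theorem~\ref{thm:rand} proves \ref{c:cr1}.

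\begin{claim}\label{c:cr2}
A vertex $y\notin K$ with two neighbors in $K$ is complete to $K$.
\end{claim}
Suppose $y$ has neighbors $x_1,x_2$ and a nonneighbor $x_3$ in $K$. These four vertices induce a diamond, so $y$ is adjacent to both $u$ and $v$. Then $\{x_3,x_1,y,u,v\}$ induces a fork. This proves \ref{c:cr2}.

\medskip
Let $Z$ consist of $K$ and all vertices not complete to $K$. Then $\omega(G-Z)\le\omega(G)-j$. If $j=1$, then $\chi(G[Z])\le3$ by \ref{c:cr1}. If $j\ge2$, then \ref{c:cr2} gives $Z=K\cup M(x_1)\cup M(x_2)$ for any distinct $x_1,x_2\in K$, so $\chi(G[Z])\le3j+4$. In both cases $\chi(G[Z])\le5j\le g(j)$, contrary to Lemma~\ref{lem:crit}(b).
\end{proof}

\subsection{The class of (fork, bull)-free graphs}

For the bull we find a bipartite induced subgraph that meets every maximal clique.

\begin{theorem}\label{thm:bull}
If $G$ is (fork, bull)-free, then $\chi(G)\le g(\omega(G))$.
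\end{theorem}

\begin{proof}
Suppose $G$ is $g$-critical. If $G^*$ were $3$-colorable, we would have $\chi(G)\le3\omega(G)$. So by Lemma~\ref{lem:crit}(d) and Theorem~\ref{thm:ds}, the complement $H$ of $G^*$ is diamond-free. It is also bull-free, since the bull is self-complementary, and it has a triangle $\{x_1,x_2,x_3\}$.

Extend this triangle to a maximal clique $K$ of $H$, and put $N_i=N_H(x_i)\sm K$. In $H$, each vertex outside $K$ has at most one neighbor in $K$. So $N_1,N_2,N_3$ are disjoint, and they are pairwise complete because $H$ is bull-free. If none of them is empty, then $N_1$ is complete to an edge between $N_2$ and $N_3$, and so $N_1$ is a clique. In either case, there is $x\in K$ such that $N_H(x)$ is covered by two cliques of $H$.

Thus $Z=N_H[x]$ induces a bipartite subgraph of $G$. A maximal clique of $G$ contains $x$ or a nonneighbor of $x$, and it is a union of classes of vertices with the same closed neighborhood. So it meets $Z$. This contradicts Lemma~\ref{lem:crit}(b) with $j=1$.
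\end{proof}

Theorems~\ref{thm:dart}--\ref{thm:bull} and (\ref{eq:ramsey}) together give (iv).

\begin{cor}
Let $F$ be the dart, the banner, the co-cricket or the bull. The smallest $\chi$-binding function $f$ for (fork,\,$F$)-free graphs satisfies
\[0\le f(t)-\tfrac12\bigl(R(3,t+1)-1\bigr)\le5t.\]
In particular, $f(t)=\Theta(t^2/\log t)$.
\end{cor}

\section{Concluding remarks and open problems}

By Corollary~\ref{cor:theta}, the bound $\binom{\omega+1}{2}$ that perfect divisibility gives for fork-free graphs \cite{LSWWZ} can be improved by at most a constant factor. The smallest $\chi$-binding functions for fork-free and for claw-free graphs differ by a factor of order $\log\omega$. Our constant $\delta$ is very small, and we have not tried to optimize it.

\begin{problem}
Let $f$ be the smallest $\chi$-binding function for fork-free graphs. Does $f(t)/t^2$ converge, and is its upper limit less than $1/2$?
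\end{problem}

The proof of Corollary~\ref{cor:theta} gives the order $\omega^2$ for (fork,\,$F$)-free graphs whenever $F$ contains an induced $K_2\cup2K_1$. Among the six graphs $F$ of \cite{KKS}, this condition separates the two orders exactly. Our results do not decide the case $F=4K_1$, which was raised in \cite{KKS}.

\begin{problem}
Do (fork,\,$4K_1$)-free graphs satisfy $\chi=O(\omega^2/\log\omega)$?
\end{problem}

\end{document}
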